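\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{thm}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\providecommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}

\title{Gromov--Witten invariants of blowups of $\mathbb CP^{2}$ that do not count curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We show that the positive genus Gromov--Witten invariants of the projective plane blown up at $r$ very general points are counts of holomorphic curves, weighted by their automorphisms, if and only if $r\leq 9$. For $r\geq 10$, no complex structure turns all these invariants into such counts. The failure comes from unramified covers of a rigid curve of genus two, which acquire infinitesimal deformations from theta functions.
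\end{abstract}
\maketitle

This paper determines which blowups of the projective plane at very general points have enumerative Gromov--Witten invariants in positive genus. The invariants themselves can be computed for any number $r$ of blowups, using the recursion of G\"ottsche and Pandharipande \cite{GP} in genus zero, and the tropical recursion of Parker \cite{Parker} in every genus. Less is known about what they count. G\"ottsche and Pandharipande prove that the genus zero invariants count finitely many rational curves, and that each curve counts once if $r\leq 8$, if the class has positive virtual dimension, or if one of its multiplicities is $1$ or $2$. Vakil proves in \cite{Vakil} that the invariants of every genus are enumerative when $r\leq 8$.

From $r=9$ on, unramified covers of rigid curves appear, and these must be weighted by their automorphisms. With such weights, and with signs, the Gromov--Witten invariants of any closed symplectic four-manifold are counts of curves for a generic almost complex structure. This is a theorem of Gerig and Wendl \cite{GW}, extending the work of Taubes on tori in \cite{Taubes}. One might hope that blowing up very general points gives a complex structure which is just as generic. The Segre--Harbourne--Gimigliano--Hirschowitz conjecture expresses this hope for linear systems, and the recent proof of Nagata's conjecture \cite{Nagata} supports it. We show that, for Gromov--Witten invariants of positive genus, the hope fails exactly when $r\geq 10$.

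In Section \ref{background} we review the multiplicities with which isolated stable maps contribute, and define an invariant to be enumerative if its moduli stack is finite and
\[n_{g,\beta}=\sum_{f}\frac 1{\abs{\Aut f}}\ .\]
Our results are stated in Section \ref{results}. In particular, Theorem \ref{failure} shows that this equation fails, for every position of the blown up points, when
\[g=8j+1\ \ \ \text{ and }\ \ \ \beta=8j\left(9H-3E_{1}-\dotsb-3E_{8}-2E_{9}-2E_{10}\right)\ .\]
For general points, either the moduli stack is infinite, or the two sides differ by at least $(j!)^{8}/(8j)$. Section \ref{theta} explains how this failure follows from the existence of a single rigid curve of genus $2$. The construction with theta functions used there is a variant of Raynaud's construction of vector bundles without theta divisors, \cite{Raynaud}; what is new is its consequence for Gromov--Witten theory. Section \ref{nine} treats $r\leq 9$ using standard deformation theory, and the required curve of genus $2$ is constructed in Section \ref{last}.

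\

Our answer for $r\geq 10$ is a negative one, and it falls short of saying what these invariants do count. We do not decide whether the moduli stacks in Theorem \ref{failure} are finite. We also prove nothing new about genus zero, about primitive classes when $r\geq 10$, or about the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, which our examples do not contradict.

\section{Background}\label{background}

\subsection{Blowups of the plane}

We work over $\mathbb C$. Let $S_{0}$ be a point and $\mathcal X_{0}=\mathbb CP^{2}$. Inductively, set $S_{r+1}=\mathcal X_{r}$, and let $\mathcal X_{r+1}$ be the blowup of $\mathcal X_{r}\times_{S_{r}}\mathcal X_{r}$ along the diagonal. Then $\mathcal X_{r}\longrightarrow S_{r}$ is a smooth projective family over a smooth irreducible base. Its fibers are all the surfaces obtained from $\mathbb CP^{2}$ by blowing up $r$ points in succession.

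\begin{defn} An {\bf $r$--fold blowup} of $\mathbb CP^{2}$ is a fiber of $\mathcal X_{r}\longrightarrow S_{r}$. A statement holds for {\bf general} blowups if it holds away from a proper Zariski closed subset of $S_{r}$, and for {\bf very general} blowups if it holds away from a countable union of such subsets.
\end{defn}

The Picard group of an $r$--fold blowup has a basis consisting of the pullback $H$ of a line and the total transforms $E_{1},\dotsc,E_{r}$ of the exceptional curves. These classes are restrictions of line bundles on $\mathcal X_{r}$, and the canonical class is $K=-3H+\sum_{i}E_{i}$.

\subsection{Stable maps and their multiplicities}

Let $X$ be a smooth projective surface with canonical class $K$, and let $\beta$ be a nonzero curve class. The stack of connected genus $g$ stable maps in the class $\beta$ has complex virtual dimension
\[k(g,\beta):=-K\cdot\beta+g-1\ .\]
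Suppose that $k=k(g,\beta)\geq 0$, and choose very general points $x_{1},\dotsc,x_{k}\in X$. Write $\M_{g,\beta}$ for the stack of such stable maps with $k$ marked points, the $i$th of which is sent to $x_{i}$. This is a proper Deligne--Mumford stack with a perfect obstruction theory of virtual dimension $0$. The Gromov--Witten invariant $n_{g,\beta}$ is the degree of its virtual fundamental class; see \cite{Behrend,BF}. The invariants considered in \cite{Parker} are those with $k=0$, and all our counterexamples have $k=0$.

For $f\in\M_{g,\beta}$, let $T_{f}$ be the Zariski tangent space at $f$, and let $a=\dim T_{f}$. The obstruction space at $f$ also has dimension $a$, so the versal deformation ring of $f$ has the form
\begin{equation}\label{ring}R_{f}=\mathbb C[[u_{1},\dotsc,u_{a}]]/(\kappa_{1},\dotsc,\kappa_{a})\end{equation}
where each $\kappa_{i}$ vanishes to order at least $2$. The {\bf multiplicity} of $f$ is $m(f):=\dim_{\mathbb C}R_{f}$.

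Say that a map $f:C\longrightarrow X$ from a smooth curve is {\bf unramified} if its derivative never vanishes. Such a map need not be birational onto its image. It has a normal bundle
\[N_{f}:=f^{*}TX/TC=K_{C}\otimes f^{*}K^{-1}\ ,\]
its first order deformations are $H^{0}(N_{f})$, and their obstructions lie in $H^{1}(N_{f})$. In particular, if $k=0$, then $T_{f}=H^{0}(N_{f})$.

\begin{lemma}\label{length} If $\M_{g,\beta}$ has finitely many points, then
\[n_{g,\beta}=\sum_{f\in\M_{g,\beta}}\frac{m(f)}{\abs{\Aut f}}\ \ \ \text{ and }\ \ \ m(f)\geq 2^{\dim T_{f}}\ .\]
Moreover, $m(f)=1$ if $T_{f}=0$.
\end{lemma}

\pf Each $R_{f}$ is Artinian, so the $\kappa_{i}$ in (\ref{ring}) form a regular sequence. Our stack is therefore a local complete intersection with dimension equal to its virtual dimension, so the virtual fundamental class from \cite{BF} is its ordinary fundamental class. This gives the formula for $n_{g,\beta}$. The length of the quotient of a power series ring by a system of parameters is at least the product of the orders of these parameters, \cite[Theorem 14.9]{Matsumura}, so $m(f)\geq 2^{a}$. If $a=0$, then $R_{f}=\mathbb C$.

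\stop

\begin{defn}\label{enumerative} If $\M_{g,\beta}$ has finitely many points, its {\bf number of curves} is
\[\#\M_{g,\beta}:=\sum_{f\in\M_{g,\beta}}\frac1{\abs{\Aut f}}\ .\]
The invariant $n_{g,\beta}$ is {\bf enumerative} on $X$ if $\M_{g,\beta}$ has finitely many points and $n_{g,\beta}=\#\M_{g,\beta}$.
\end{defn}

A proper stack with vanishing tangent spaces has finitely many points, so Lemma \ref{length} has the following consequence.

\begin{cor}\label{criterion} The invariant $n_{g,\beta}$ is enumerative on $X$ if and only if $T_{f}=0$ for all $f\in\M_{g,\beta}$.
\end{cor}

\subsection{Families of curves}

A {\bf family of curves} in $X$ will mean an irreducible, locally closed subset $V$ of the Hilbert scheme of $X$ which consists of integral curves with a fixed class and geometric genus. We allow $V$ to be a single point. The following bound is due to Arbarello and Cornalba; see \cite{AC}, or Section 2.2 of \cite{CH}.

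\begin{lemma}\label{AC} Let $f:C\longrightarrow X$ be the normalisation of a general member of a family of curves $V$, and let $R$ be the divisor of zeros of $df$. Then
\[\dim V\leq h^{0}\left(K_{C}\otimes f^{*}K^{-1}(-R)\right)\ .\]
\end{lemma}

For an integral curve $\Gamma\subset X$ with geometric genus $h$, write $k(\Gamma):=-K\cdot\Gamma+h-1$.

\begin{defn} The surface $X$ has {\bf no excess families} if $\dim V\leq k(\Gamma)$ for every family of curves $V$ and every $\Gamma\in V$. In particular, this requires $k(\Gamma)\geq 0$ for every integral curve $\Gamma$.
\end{defn}

The next lemma is the usual index calculation; compare Section 1.2 of \cite{GW}.

\begin{lemma}\label{structure} Suppose that $X$ has no excess families. Then $\M_{g,\beta}$ has finitely many points. Moreover, each $f\in\M_{g,\beta}$ has smooth domain, and is an unramified cover of the normalisation of an integral curve $\Gamma$. If the degree of this cover is more than $1$, then $k(\Gamma)=k(g,\beta)=0$.
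\end{lemma}

\pf Let $k=k(g,\beta)$. The integral curves in $X$ lie in countably many families. Given a family of dimension $v$, the configurations of $l$ points lying on one of its members have dimension at most $v+l$, which is less than $2l$ if $l>v$. Our points $x_{i}$ are very general, so any integral curve $\Gamma$ contains at most $k(\Gamma)$ of them.

Let $C_{1},\dotsc,C_{s}$ be the normalisations of the components on which $f$ is nonconstant. Suppose that $C_{i}$ has genus $g_{i}$, and covers the normalisation of its image $\Gamma_{i}$ with degree $e_{i}$ and total ramification $b_{i}$. Every $x_{l}$ lies on some $\Gamma_{i}$, so
\begin{equation}\label{upper}k\leq\sum_{i}k(\Gamma_{i})\ .\end{equation}
On the other hand, the Riemann--Hurwitz formula gives
\begin{equation}\label{index}k=\sum_{i}\Big(e_{i}k(\Gamma_{i})+\frac{b_{i}}2\Big)+(s-1)+\Big(g-\sum_{i}g_{i}\Big)\ .\end{equation}
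Every term in (\ref{index}) is non-negative. Comparing with (\ref{upper}), we get $s=1$, $g=g_{1}$, $b_{1}=0$, $k=e_{1}k(\Gamma_{1})$, and $(e_{1}-1)k(\Gamma_{1})=0$. As $g=g_{1}$, the domain of $f$ is $C_{1}$ with some trees of contracted rational curves attached. By stability, a leaf of such a tree would carry two marked points. The $x_{l}$ are distinct, so there are no such trees.

If $k>0$, then $f$ is birational onto its image. Birational maps from smooth curves of genus $g$ with class $\beta$ and $k$ marked points form a space of dimension at most $2k$, so the fiber over a very general point of $X^{k}$ is finite. If $k=0$, there are finitely many possibilities for the class and genus of $\Gamma_{1}$, and therefore finitely many possibilities for $\Gamma_{1}$. The normalisation of each has finitely many unramified covers of degree $e_{1}$.

\stop

\section{Enumerative and non-enumerative invariants}\label{results}

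\begin{thm}\label{main} Let $X$ be a very general $r$--fold blowup of $\mathbb CP^{2}$. The invariants $n_{g,\beta}$ with $g\geq 1$ are all enumerative on $X$ if and only if $r\leq 9$.
\end{thm}

The case $r\leq 9$ is proved in Section \ref{nine}. For $r\geq 10$, we shall prove a stronger statement about multiples of the class
\[\beta_{0}:=9H-3(E_{1}+\dotsb+E_{8})-2E_{9}-2E_{10}\ .\]
This class has $\beta_{0}^{2}=K\cdot\beta_{0}=1$. It therefore has arithmetic genus $2$, and for all $D\geq 1$,
\[k(D+1,D\beta_{0})=0\ .\]

\begin{thm}\label{failure} Let $X$ be an $r$--fold blowup of $\mathbb CP^{2}$ with $r\geq 10$, let $j\geq 1$, and set $g=8j+1$ and $\beta=8j\beta_{0}$.
\begin{enumerate}[(i)]
\item\label{f1} There is a stable map $f\in\M_{g,\beta}$ with $\dim T_{f}\geq j$. In particular, $n_{g,\beta}$ is not enumerative on $X$.
\item\label{f2} If $\M_{g,\beta}$ has finitely many points, this map has multiplicity at least $2^{j}$. If, in addition, $X$ is general, then
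\[n_{g,\beta}-\#\M_{g,\beta}\geq\frac{(j!)^{8}}{8j}\ .\]
\item\label{f3} If $\M_{g,\beta}$ has infinitely many points, then $X$ has an excess family of curves.
\end{enumerate}
\end{thm}

Note that (\ref{f1}) makes no assumption on the position of the blown up points. Its first case concerns plane curves of degree $72$ and genus $9$ with eight points of multiplicity $24$ and two points of multiplicity $16$.

\begin{cor}\label{rational} Every smooth projective rational surface with $K^{2}<0$ has a Gromov--Witten invariant of genus $9$ which is not enumerative.
\end{cor}

\begin{remark} A complex surface diffeomorphic to a rational surface is rational, \cite{FQ}, so Corollary \ref{rational} applies to every complex structure on the manifold underlying an $r$--fold blowup with $r\geq 10$. In contrast, Gerig and Wendl prove in \cite{GW} that, for a generic tame almost complex structure on a closed symplectic four-manifold, every curve of index $0$ is Fredholm regular. They point out that their perturbations destroy integrability. On our manifolds this is unavoidable: no integrable structure has all its index $0$ curves regular.
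\end{remark}

Theorem \ref{failure} combines two ingredients. The first applies to rigid curves of genus at least $2$ in any surface, and is proved in Section \ref{theta}.

\begin{thm}\label{covers} Let $f:C\longrightarrow X$ be an unramified map from a smooth connected curve of genus $h\geq 2$ to a smooth projective surface, and suppose that $k(h,f_{*}[C])=0$. Then for each $j\geq 1$, there is a connected unramified cover $\rho:\tilde C\longrightarrow C$ of degree $h^{h+1}j$ so that $f\circ\rho$ also has virtual dimension $0$, and
\[\dim T_{f\circ\rho}\geq j\ .\]
\end{thm}

The second ingredient is the following, whose proof is deferred to Section \ref{last}.

\begin{prop}\label{curve} For $r\geq 10$, a general $r$--fold blowup of $\mathbb CP^{2}$ contains a smooth connected curve of genus $2$ in the class $\beta_{0}$.
\end{prop}

\begin{example} Theorem \ref{covers} also gives examples with equal multiplicities. There is a smooth plane curve of degree $d\geq 4$ through $r=d(d+3)/2$ general points. Its strict transform has genus $h=(d-1)(d-2)/2$ and canonical degree $h-1$. So, whenever $D$ is divisible by $h^{h+1}$, the invariant with genus $D(h-1)+1$ and class $D(dH-E_{1}-\dotsb-E_{r})$ is not enumerative.
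\end{example}

\section{How theta functions deform unramified covers}\label{theta}

A rigid curve of genus $h$ has a normal bundle of degree $h-1$. A general line bundle of this degree has no sections, and its pullback to an unramified cover still has Euler characteristic $0$. Nevertheless, every such bundle acquires sections on some unramified cover. The reason, found by Raynaud in \cite{Raynaud}, is that the polarisation of the Jacobian becomes divisible after an isogeny, and every translate of a polarisation has a section. For an exposition of the genus $2$ case, see Section 9.1 of \cite{Hitching}.

\begin{prop}\label{sections} Let $C$ be a smooth connected projective curve of genus $h\geq 2$, and let $N$ be a line bundle of positive degree on $C$. For each $j\geq 1$, there is a connected unramified cover $\rho:\tilde C\longrightarrow C$ of degree $h^{h+1}j$ with $h^{0}(\rho^{*}N)\geq j$.
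\end{prop}

\pf The bundle $N$ has a subsheaf which is a line bundle of degree $1$, so we may assume that $\deg N=1$.

Embed $C$ in its Jacobian $J=W/\Lambda$ using an Abel--Jacobi map, and let $\Theta$ be a theta divisor. We use three standard facts, for which see Chapter 11 of \cite{BL}: the embedding identifies $H_{1}(C,\mathbb Z)$ with $\Lambda$; it identifies $\Pic^{0}(J)$ with $\Pic^{0}(C)$; and $\Theta\cdot C=h$.

Choose a symplectic basis $a_{1},b_{1},\dotsc,a_{h},b_{h}$ of $\Lambda$ for the Riemann form $\omega$ of $\Theta$. Let $\Lambda'$ be the lattice spanned by the vectors $ha_{i}$ and $b_{i}$, let $A=W/\Lambda'$, and let
\[\phi:A\longrightarrow J\]
be the resulting isogeny, of degree $h^{h}$. The form $\omega/h$ is a unimodular Riemann form on $\Lambda'$. It is therefore the first Chern class of an ample line bundle $L$ on $A$ with $h^{0}(L)=1$, and
\begin{equation}\label{root}L^{h}\otimes\phi^{*}\OO(-\Theta)\in\Pic^{0}(A)\ .\end{equation}
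Let $C'=\phi^{-1}(C)$, and let $\pi:C'\longrightarrow C$ be the restriction of $\phi$. This is an unramified cover of degree $h^{h}$, and it is connected because $\pi_{1}(C)$ surjects onto $\Lambda$.

Let $B\subset\Pic^{0}(C')$ be the image of $\Pic^{0}(A)$ under restriction. This is an abelian subvariety containing $\pi^{*}\Pic^{0}(C)$, so it has positive dimension. In particular, $B$ is divisible, and has elements of every finite order. Define
\[\eta_{0}:=L\rvert_{C'}\otimes\pi^{*}N^{-1}\ .\]
Then
\[\eta_{0}^{h}=\left(L^{h}\otimes\phi^{*}\OO(-\Theta)\right)\rvert_{C'}\otimes\pi^{*}\left(\OO(\Theta)\rvert_{C}\otimes N^{-h}\right)\ .\]
The first factor is in $B$ by (\ref{root}), and the second is in $B$ because $\Theta\cdot C=h$. So $\eta_{0}$ has degree $0$, and its order $t$ in $\Pic^{0}(C')/B$ divides $h$.

\begin{claim}\label{all twists} For every $\eta$ in the coset $\eta_{0}B$, we have $H^{0}(C',\pi^{*}N\otimes\eta)\neq 0$.
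\end{claim}

To prove Claim \ref{all twists}, note that the bundles $\pi^{*}N\otimes\eta$ with $\eta\in\eta_{0}B$ are the restrictions to $C'$ of the bundles $L\otimes\xi$ with $\xi\in\Pic^{0}(A)$. As $L$ is ample, these are the translates of $L$. A general translate of the divisor of $L$ misses a given point of $C'$, so the claim holds for general $\xi$. By semicontinuity, it holds for all $\xi$.

We now find an element of $\eta_{0}B$ with order exactly $hj$. Since $\eta_{0}^{t}\in B$ and $B$ is divisible, there is some $\eta_{1}\in\eta_{0}B$ with $\eta_{1}^{t}$ trivial. Choose $\zeta\in B$ of order $hj$, and set $\eta=\eta_{1}\otimes\zeta$. If $\eta^{i}$ is trivial, then $\eta_{1}^{i}\in B$, so $t$ divides $i$, and then $\zeta^{i}$ is trivial, so $hj$ divides $i$. Conversely, $\eta^{hj}$ is trivial because $t$ divides $h$. So $\eta$ has order $hj$.

The bundle $\eta$ defines a connected, cyclic, unramified cover $p:\tilde C\longrightarrow C'$ of degree $hj$, with
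\[p_{*}\OO_{\tilde C}=\bigoplus_{i=0}^{hj-1}\eta^{i}\ .\]
The composition $\rho=\pi\circ p$ has degree $h^{h+1}j$, and
\[H^{0}(\tilde C,\rho^{*}N)=\bigoplus_{i=0}^{hj-1}H^{0}(C',\pi^{*}N\otimes\eta^{i})\ .\]
As $\eta^{h}\in B$, we have $\eta^{i}\in\eta_{0}B$ whenever $i\equiv 1$ modulo $h$. There are $j$ such indices $i$, and Claim \ref{all twists} shows that each contributes a nonzero summand.

\stop

\

\noindent{\bf Proof of Theorem \ref{covers}}

The condition $k(h,f_{*}[C])=0$ says that $\deg f^{*}K=h-1$, so
\[\deg N_{f}=(2h-2)-(h-1)=h-1>0\ .\]
Apply Proposition \ref{sections} to $N_{f}$, and let $D=h^{h+1}j$. The map $f\circ\rho$ has genus $D(h-1)+1$ and canonical degree $D(h-1)$, so it has virtual dimension $0$. It is unramified with normal bundle $\rho^{*}N_{f}$, so $T_{f\circ\rho}=H^{0}(\rho^{*}N_{f})$ has dimension at least $j$.

\stop

\

\noindent{\bf Proof of Theorem \ref{failure}}

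First suppose that $X$ is general, so that it contains the curve $C$ from Proposition \ref{curve}. Theorem \ref{covers}, with $h=2$, gives a cover of $C$ with degree $8j$, genus $8j+1$ and a tangent space of dimension at least $j$. This proves (\ref{f1}) for general $X$.

Now consider the stack $\M$ of stable maps to fibers of $\mathcal X_{r}\longrightarrow S_{r}$ with genus $g$ and class $\beta$. This stack is proper over $S_{r}$. The space $T_{f}$ is dual to the fiber at $f$ of the coherent sheaf $\Omega_{\M/S_{r}}$, so the locus where $\dim T_{f}\geq j$ is closed in $\M$. Its image in $S_{r}$ is therefore closed. This image contains a dense open set, so it is all of $S_{r}$. With Corollary \ref{criterion}, this proves (\ref{f1}).

Item (\ref{f3}) follows from Lemma \ref{structure}, and the first statement of (\ref{f2}) follows from Lemma \ref{length}. It remains to bound $n_{g,\beta}-\#\M_{g,\beta}$ when $X$ is general and $\M_{g,\beta}$ is finite.

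Let $\tilde C\longrightarrow C$ be the cover of degree $8$ and genus $9$ given by Theorem \ref{covers}. Let $\mathcal S$ be the set of isomorphism classes of connected unramified covers $\Sigma\longrightarrow C$ of degree $8j$ which factor through $\tilde C$. As $C$ is embedded in $X$, these give distinct points of $\M_{g,\beta}$, with automorphism groups $\Aut(\Sigma/C)$. The normal bundle of each has a nonzero section, pulled back from $\tilde C$, so each has multiplicity at least $2$. Lemma \ref{length} then gives
\begin{equation}\label{discrepancy}n_{g,\beta}-\#\M_{g,\beta}\geq\sum_{\Sigma\in\mathcal S}\frac1{\abs{\Aut(\Sigma/C)}}\ .\end{equation}
A map $\Sigma\longrightarrow\tilde C$ over $C$ is determined by its value at one point, so there are at most $8$ such maps. The group $\Aut(\Sigma/C)$ acts on these maps, with orbits the isomorphism classes of covers of $\tilde C$ giving rise to $\Sigma$, and with stabilisers the automorphism groups of these covers. Therefore
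\[8\sum_{\Sigma\in\mathcal S}\frac1{\abs{\Aut(\Sigma/C)}}\geq\sum_{\Sigma\to\tilde C}\frac 1{\abs{\Aut(\Sigma/\tilde C)}}=\frac{\tau}{j!}\ ,\]
where the second sum is over connected unramified covers of degree $j$, and $\tau$ is the number of transitive actions of $\pi_{1}(\tilde C)$ on $\{1,\dotsc,j\}$. The group $\pi_{1}(\tilde C)$ surjects onto a free group with $9$ generators. Sending the first generator to a $j$--cycle and the others to arbitrary permutations gives $\tau\geq(j-1)!\,(j!)^{8}$. The sum in (\ref{discrepancy}) is therefore at least $(j!)^{8}/(8j)$.

\stop

\

\noindent{\bf Proof of Corollary \ref{rational}}

Our surface $X$ is obtained from a Hirzebruch surface $\mathbb F_{e}$ by blowing up $s\geq 9$ points in succession. There is a family of $\mathbb CP^{1}$--bundles over $\mathbb CP^{1}$, parametrised by $\mathbb C$, with fiber $\mathbb F_{e}$ over $0$, and all other fibers $\mathbb F_{0}$ or $\mathbb F_{1}$. After replacing the base by a connected \'etale neighborhood $(T,0)$ of $0$, we can successively extend our $s$ points to sections, and blow up these sections. This gives a smooth projective family with fiber $X$ over $0\in T$. Every other fiber is an $(s+1)$--fold blowup of $\mathbb CP^{2}$, because a one point blowup of $\mathbb F_{0}$ or $\mathbb F_{1}$ is a $2$--fold blowup of $\mathbb CP^{2}$. The Picard groups of all fibers are identified using the classes from the ruling and the exceptional divisors.

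By Theorem \ref{failure}, each fiber over $T\setminus 0$ has a stable map of genus $9$ with virtual dimension $0$ and nonzero tangent space. There are countably many classes, so one class $\beta$ occurs in this way for infinitely many fibers. As in the proof of Theorem \ref{failure}, the set of fibers containing such a map in the class $\beta$ is closed in the curve $T$, so it contains $0$. Corollary \ref{criterion} then shows that $n_{9,\beta}$ is not enumerative on $X$.

\stop

\section{Blowups at nine or fewer points}\label{nine}

In this section, $X$ is the blowup of $\mathbb CP^{2}$ at $r\leq 9$ very general points $p_{1},\dotsc,p_{r}$. For $r\leq 8$, the result we prove is due to Vakil, \cite{Vakil}. We include that case because it needs no extra argument.

\begin{lemma}\label{cubic} The surface $X$ contains a smooth anticanonical curve $F$. Every integral curve $\Gamma\subset X$ has $-K\cdot\Gamma\geq 1$, except when $r=9$ and $\Gamma=F$. When $r=9$, the normal bundle of $F$ has degree $0$ and is not torsion.
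\end{lemma}

\pf Any $r\leq 9$ general points lie on a smooth cubic, so we may take the $p_{i}$ to be very general points of a very general cubic. Let $F$ be its strict transform. The restriction map $\Pic X\longrightarrow\Pic F$ is then injective. Indeed, if $m_{i}\neq 0$, the restriction of $dH-\sum_{l}m_{l}E_{l}$ varies nontrivially as $p_{i}$ moves along the cubic, and the restriction of $dH$ has degree $3d$.

If $\Gamma\neq F$, then $-K\cdot\Gamma=F\cdot\Gamma\geq 0$. Equality would make $\Gamma$ disjoint from $F$, so its class would restrict trivially to $F$, contradicting injectivity. Finally, $-K\cdot F=9-r$ is the degree of the normal bundle $\OO(F)\rvert_{F}$, and injectivity shows that this bundle is not torsion.

\stop

\begin{lemma}\label{immersed} The surface $X$ has no excess families. Moreover, if $V$ is a family of curves $\Gamma$ with positive geometric genus and $\dim V=k(\Gamma)$, then the normalisation of a general member of $V$ is an unramified map to $X$.
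\end{lemma}

\pf When $r=9$, Lemma \ref{cubic} shows that $F$ is the only integral curve in its class. It is smooth and has $k(F)=0$, so the lemma holds for $V=\{F\}$.

For any other family, let $f:C\longrightarrow X$ be the normalisation of a general member $\Gamma$, let $h$ be the genus of $C$, and let $e=-K\cdot\Gamma\geq 1$. The line bundle $P=K_{C}\otimes f^{*}K^{-1}$ has degree $2h-2+e$, so $h^{1}(P)=0$ and $h^{0}(P)=e+h-1=k(\Gamma)$. Lemma \ref{AC} then gives $\dim V\leq k(\Gamma)$.

Suppose that equality holds, that $h\geq 1$, and that $df$ vanishes at $q\in C$. Then $\dim V\geq 1$, so $\Gamma\neq F$. Lemma \ref{AC} gives $h^{0}(P(-q))=h^{0}(P)$, so $h^{1}(P(-q))=1$. By Serre duality, the bundle $f^{*}K(q)$ has a section. This bundle has degree $1-e\leq 0$, so it is trivial, and the effective divisor $f^{*}F$ is linearly equivalent to $q$. As $h\geq 1$, it follows that $f^{*}F=q$. A local equation for $F$ therefore pulls back to a function with a simple zero at $q$, which contradicts the vanishing of $df$ at $q$.

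\stop

\

\noindent{\bf Proof of Theorem \ref{main}}

Theorem \ref{failure} deals with $r\geq 10$. Suppose that $r\leq 9$ and $g\geq 1$, and let $f\in\M_{g,\beta}$. By Corollary \ref{criterion}, we must show that $T_{f}=0$. Lemmas \ref{structure} and \ref{immersed} show that $f$ is an unramified cover of the normalisation of an integral curve $\Gamma$. As $g\geq 1$, this normalisation has positive genus.

First suppose that $k(\Gamma)=0$. Then $-K\cdot\Gamma\leq 0$, so Lemma \ref{cubic} gives $r=9$ and $\Gamma=F$, and we have $k(g,\beta)=0$. The bundle $N_{f}$ is the pullback of the normal bundle of $F$. It has degree $0$, and it is nontrivial, because its norm is a positive power of a bundle which is not torsion. So $T_{f}=H^{0}(N_{f})=0$.

Otherwise, Lemma \ref{structure} shows that $f$ is birational onto its image. Then $k=k(g,\beta)=k(\Gamma)>0$, and $-K\cdot\beta\geq 1$. Let $U$ be the space of birational maps from smooth curves of genus $g$, with class $\beta$ and $k$ unconstrained marked points. By Lemma \ref{immersed}, the maps in $U$ which are not unramified form a subset of dimension less than $2k$. The image of this subset in $X^{k}$ therefore misses the very general point $(x_{1},\dotsc,x_{k})$. The normal bundle of an unramified map in $U$ has degree greater than $2g-2$, so $U$ is smooth of dimension $2k$ at such a map. By generic smoothness, the fiber of $U\longrightarrow X^{k}$ over $(x_{1},\dotsc,x_{k})$ is reduced and finite, so $T_{f}=0$.

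\stop

\section{A rigid curve of genus two in $\mathbb CP^{2}$ blown up at ten points}\label{last}

In this section, we prove Proposition \ref{curve}. We construct a curve in the class $\beta_{0}$ on one blowup, and then show that it deforms to all nearby blowups. If $Y$ is the blowup of $\mathbb CP^{2}$ at the first eight points, then $\beta_{0}=-3K_{Y}-2E_{9}-2E_{10}$. So, we need a curve in $\abs{-3K_{Y}}$ with two nodes.

Let $Q=\mathbb P(1,1,2)$, with coordinates $x,y,z$ of degrees $1,1,2$. Suppose that $G'$ is a form of degree $6$ with nonzero coefficient of $z^{3}$, so that the curve $G'=0$ misses the vertex of $Q$. If this curve is smooth, then
\[Y=\{w^{2}=G'(x,y,z)\}\subset\mathbb P(1,1,2,3)\]
is a smooth del Pezzo surface of degree $1$. It is therefore an $8$--fold blowup of $\mathbb CP^{2}$. Moreover, $-K_{Y}=\OO(1)$, and $H^{0}(-3K_{Y})$ has basis
\begin{equation}\label{basis}w,\ \ \ \ y^{3},\ xy^{2},\ yz,\ \ \ \ x^{3},\ x^{2}y,\ xz\ .\end{equation}
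For these classical facts, see Chapter 8 of \cite{Dolgachev}.

\begin{lemma}\label{nodal} There is a form $G$ of degree $6$ on $Q$ defining an integral curve $\Gamma$ which misses the vertex, has nodes at $[0:1:0]$ and $[1:0:0]$, and is otherwise smooth.
\end{lemma}

\pf Let $G$ be a general linear combination of
\[z^{3},\ \ \ x^{2}z^{2},\ xyz^{2},\ y^{2}z^{2},\ \ \ x^{3}yz,\ x^{2}y^{2}z,\ xy^{3}z,\ \ \ x^{4}y^{2},\ x^{3}y^{3},\ x^{2}y^{4}\ .\]
The only base points of this linear system are $[0:1:0]$ and $[1:0:0]$, so $\Gamma$ misses the vertex, and by Bertini's theorem it is smooth away from these two points. In the chart $y=1$, the form $G$ vanishes to order $2$ at the origin, and its quadratic part is a general combination of $z^{2}$, $xz$ and $x^{2}$. So $[0:1:0]$ is a node, and by symmetry, so is $[1:0:0]$.

If $G$ were reducible, then, as it is a cubic in $z$ with constant leading coefficient, it would be a product of forms of degrees $2$ and $4$. The corresponding curves have intersection number $4$. They can meet only at the two nodes of $\Gamma$, each of which contributes at most $1$. So $G$ is irreducible.

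\stop

\begin{construction}\label{con} Let $P=x^{3}+y^{3}$, and consider the pencil of curves $G+\lambda^{2}P^{2}=0$ in $Q$. Its base points are the points of $\Gamma$ where $P=0$. These are smooth points of $\Gamma$, and at each of them $d(G+\lambda^{2}P^{2})=dG\neq 0$. By Bertini's theorem, we can choose $\lambda\neq 0$ so that this curve is smooth. We obtain a del Pezzo surface
\[Y=\{w^{2}=G+\lambda^{2}P^{2}\}\ .\]
The divisor $w=\lambda P$ on $Y$ is in $\abs{-3K_{Y}}$, and it projects isomorphically onto $\Gamma$. Let $p_{9}$ and $p_{10}$ be its two nodes. Define $X_{0}$ to be the blowup of $Y$ at $p_{9}$ and $p_{10}$, and define $C_{0}\subset X_{0}$ to be the strict transform of our divisor.
\end{construction}

The surface $X_{0}$ is a $10$--fold blowup of $\mathbb CP^{2}$, and $C_{0}$ is a smooth connected curve in the class $\beta_{0}$. By adjunction, $C_{0}$ has genus $2$.

\begin{lemma}\label{nonspecial} On $X_{0}$, we have $h^{0}(\beta_{0})=1$ and $h^{1}(\beta_{0})=h^{2}(\beta_{0})=0$.
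\end{lemma}

\pf A section of $\beta_{0}$ is a combination of the monomials (\ref{basis}) which vanishes to order $2$ at $p_{9}$ and $p_{10}$. After subtracting a multiple of the section $w-\lambda P$, we may assume that it does not involve $w$. At $p_{9}$ and $p_{10}$, we have $w=\lambda P\neq 0$, so the projection $Y\longrightarrow Q$ is a local isomorphism there. Our section is therefore a form of degree $3$ on $Q$ which vanishes to order $2$ at $[0:1:0]$ and $[1:0:0]$.

In the chart $y=1$, the monomials $y^{3}$, $xy^{2}$, $yz$ become $1$, $x$, $z$, and the monomials $x^{3}$, $x^{2}y$, $xz$ vanish to order at least $2$ at the origin. So the coefficients of the first three are zero. Exchanging $x$ and $y$ shows that the other three coefficients are also zero. This proves that $h^{0}(\beta_{0})=1$.

The class $H$ is nef and $H\cdot(K-\beta_{0})<0$, so $h^{2}(\beta_{0})=h^{0}(K-\beta_{0})=0$. The Riemann--Roch formula gives
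\[\chi(\beta_{0})=1+\frac{\beta_{0}^{2}-K\cdot\beta_{0}}2=1\ ,\]
so $h^{1}(\beta_{0})=0$.

\stop

\

\noindent{\bf Proof of Proposition \ref{curve}}

For $r>10$, blow up $r-10$ further points of $X_{0}$ away from $C_{0}$. This affects neither $C_{0}$ nor the cohomology of $\beta_{0}$. So, for each $r\geq 10$, there is a point of $S_{r}$ at which $\beta_{0}$ has no higher cohomology, and has a section defining a smooth connected curve of genus $2$. By cohomology and base change, this section extends over a Zariski neighborhood of our point in $S_{r}$. After shrinking this neighborhood, the zero locus of the extended section is a smooth proper family of connected curves of genus $2$. As $S_{r}$ is irreducible, the neighborhood is dense, as required.

\stop

\end{document}
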